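\documentclass[leqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem,geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\setlist[enumerate]{label={\normalfont(\roman*)},itemsep=.5ex}
\numberwithin{equation}{section}

\newtheorem{mainresult}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{keylemma}[theorem]{Key Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\se}{\subseteq}
\newcommand{\sm}{\smallsetminus}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\cT}{\mathcal T}

\title[A short proof of the tetra-separation decomposition]
{A short proof of the Tutte-type decomposition\\ of 4-connected graphs}
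\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{4-connected, canonical decomposition, tetra-separation, uncrossing}
\subjclass[2020]{05C40, 05C75, 05C63}

\begin{document}

\begin{abstract}
Kurkofka and Planken showed that cutting a 4-connected graph along its
totally-nested tetra-separations leaves torsos of four kinds: quasi-5-connected
graphs, cycles of small graphs, generalised double-wheels, and thickened or
sprinkled $K_{4,m}$'s. We give a short self-contained proof of their theorem,
for finite and infinite graphs.

The proof rests on one new lemma: a corner of two crossing tetra-separations can
be crossed only in a way that preserves its links and its centre. This lemma
follows by summing signs over separators. It replaces the characterisation of
total-nestedness, the path constructions and the use of Tutte's theorem in the
original proof.
\end{abstract}

\maketitle

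\section{Introduction}

\begin{problem}\label{prob}
Can the torsos of the canonical decomposition of a 4-connected graph be
determined by uncrossing, without first working out which separations the
decomposition uses?
\end{problem}

We show that they can, and that the resulting proof takes a few pages.\medskip

\noindent\textbf{Background.}
Tutte~\cite{Tutte} decomposed 2-connected graphs along the 2-separations that no
other 2-separation crosses. For 3-connected graphs, Grohe~\cite{Grohe} found a
decomposition into quasi-4-connected pieces. Carmesin and Kurkofka~\cite{CK} then
obtained a canonical decomposition in Tutte's style by admitting edges into
separators. Kurkofka and Planken~\cite{KP} took the step to 4-connected graphs,
and have applied their theorem to vertex-transitive graphs~\cite{KPtrans}.\medskip

\noindent\textbf{Decomposing 4-connected graphs.}
The following notions are those of~\cite{KP}. Two sets $A,B$ with union $V(G)$,
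neither including the other, form a \emph{mixed-separation} $(A,B)$ of~$G$. Its
\emph{separator} consists of $A\cap B$ and the edges between $A\sm B$ and
$B\sm A$, and its \emph{order} is the size of the separator. It is a
\emph{tetra-separation} if it has order four and
\begin{itemize}
\item each vertex of $A\cap B$ has at least two neighbours in $A\sm B$ and at
least two in $B\sm A$ (the \emph{degree-condition});
\item no two edges of the separator share an end (the \emph{matching-condition}).
\end{itemize}
Write $(A,B)\le(C,D)$ if $A\se C$ and $B\supseteq D$. Two mixed-separations are
\emph{nested} if they are comparable up to swapping their sides, and otherwise
they \emph{cross}. A tetra-separation that is crossed by no tetra-separation is
\emph{totally-nested}. The set $N(G)$ of all these defines a
mixed-tree-decomposition $\cT(G)$. Its torsos, and the graph classes below, are
defined in Section~\ref{sec:terms}.

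\begin{mainresult}[Kurkofka and Planken \cite{KP}]\label{main}
If $G$ is a 4-connected graph, finite or infinite, and $\tau$ is a torso of
$\cT(G)$, then at least one of the following holds:
\begin{enumerate}
\item $\tau$ is quasi-5-connected;
\item $\tau$ is a cycle of triangle-torsos and 3-connected torsos on at most five
vertices;
\item $\tau$ is a generalised double-wheel;
\item $\tau$ is a thickened $K_{4,m}$ for some $m\ge0$, or $G$ itself is a
sprinkled $K_{4,m}$ for some $m\ge4$.
\end{enumerate}
\end{mainresult}

\noindent\textbf{Comparison to the original proof.}
The only earlier proof that we know is the one in~\cite{KP}. It characterises
total-nestedness by five connectivity conditions \cite[\S6]{KP}. It then builds
two kinds of cycle-decomposition, from block-decompositions and from
Tutte-decompositions. For each kind it verifies the five conditions by
constructing systems of paths, and it shows by moving links that no
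totally-nested tetra-separation has been missed \cite[\S\S8--9]{KP}.

We need none of these steps, and we obtain outcomes (ii) and (iii) by a single
argument. We use no lemma of \cite{KP} or~\cite{CK} without proving it. Our
analysis of the torsos quotes only Menger's theorem. The longer route of
\cite{KP} has by-products that we do not reprove, notably the characterisation of
total-nestedness itself.

\subsection{Overview of the proof}
We view a mixed-separation as a function with values $-1,0,1$. If no
tetra-separation cuts through the torso~$\tau$, then $\tau$ is quasi-5-connected
or a~$K_4$. Otherwise two crossing tetra-separations $s,t$ cut through it. Their
separators divide into a common centre~$Z$ and four links of equal size. In
particular,
\begin{equation}\label{ov1}
\textit{each of two crossing tetra-separations sums to zero over the separator of
the other.}
\end{equation}
A corner of $s$ and $t$ with at least two vertices is a side of a
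tetra-separation~$p$. From \eqref{ov1} we deduce the Corner Lemma:
\begin{equation}\label{ov2}
\textit{whatever crosses $p$ has centre $Z$ and separates the two links at that
corner.}
\end{equation}

Now we never have to decide whether $p$ is totally-nested. If it is, then the
corner disappears when we pass to the torso. If it is not, then \eqref{ov2} cuts
the corner into two corners of a new crossing pair, and we repeat. For $|Z|<4$
this arranges $\tau-Z$ in a ring of bags with at most five vertices each, and a
finest such ring is the cycle-decomposition in (ii) or~(iii). For $|Z|=4$,
outcome (iv) follows from \eqref{ov2} directly.\medskip

\noindent\textbf{More related work.}
Refining a cyclic arrangement of crossing separations is a classical idea. It
appears in the cactus theorem~\cite{DKL}, in the decomposition theory of
Cunningham and Edmonds~\cite{CE}, in the wheels of minimum vertex cuts
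\cite{CDKT,PY}, and in the flowers of Oxley, Semple and Whittle~\cite{OSW}. Our
rings are a variant of these wheels and flowers.

Bourneuf, Carmesin, Kurkofka and Planken~\cite{BCKP} recently used flowers and
corner diagrams of three separations to decompose $k$-connected graphs for
every~$k$. Their theorem displays separations up to bounded edit-distance,
whereas Theorem~\ref{main} describes the torsos exactly.

Several of our preliminary lemmata have counterparts in \cite{KP} and~\cite{CK};
we say so where they occur.\medskip

\noindent\textbf{Organisation of the paper.}
Section~\ref{sec:terms} fixes notation. Section~\ref{sec:proof} derives
Theorem~\ref{main} from key lemmata that are proved afterwards.
Sections~\ref{sec:cross} and~\ref{sec:corner} establish \eqref{ov1}
and~\eqref{ov2}. The outcomes are treated in Section~\ref{sec:K4m} ($K_{4,m}$),
Section~\ref{sec:rings} (double-wheels and cycles) and Section~\ref{sec:quasi}
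(quasi-5-connectivity). Appendix~\ref{sec:inf} checks that $\cT(G)$ exists when
$G$ is infinite.

\section{Terminology and first facts}\label{sec:terms}

Throughout, $G$ is a 4-connected graph, possibly infinite, with vertex set~$V$,
and $N:=N(G)$. Undefined terms are as in~\cite{Diestel}.

\subsection{Tetra-separations as sign functions}
The \emph{elements} of a graph are its vertices and edges. They are the nodes of
its \emph{incidence graph}, in which each edge is adjacent to its two ends. A set
of elements is \emph{connected} if it is connected in the incidence graph.

We identify a mixed-separation $(A,B)$ with the function
$s\colon V\to\{-1,0,1\}$ that is $1$ on $s^+:=A\sm B$, is $0$ on $s^0:=A\cap B$,
and is $-1$ on $s^-:=B\sm A$. Its separator is denoted by $S(s)$. Now $(B,A)$
is~$-s$, the relation $\le$ is the pointwise order, and $s,t$ are nested if and
only if $\pm s\le\pm t$ for some choice of signs. We extend $s$ to the edges by
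\[
s(uv):=\operatorname{sgn}\bigl(s(u)+s(v)\bigr).
\]
So $s$ vanishes precisely on $S(s)$ and on the edges with both ends in~$s^0$. The
following facts are immediate.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} If $s\le t$, then $s(x)\le t(x)$ for all elements~$x$.
\item\label{S2} If $v$ is an end of an edge $e$, then $\{s(v),s(e)\}\ne\{-1,1\}$.
\item\label{S3} If a connected set of elements contains a vertex and avoids
$S(s)$, then $s$ is constant and non-zero on it.
\end{enumerate}

\begin{lemma}\label{menger}
Every mixed-separation $s$ of $G$ has order at least four. If it has order four
and $u\in s^+$, then there are four independent paths from $u$ to a vertex
of~$s^-$, each containing exactly one element of $S(s)$, and together containing
all four.
\end{lemma}
\begin{proof}
Let $u\in s^+$ and $w\in s^-$. By Menger's theorem, any two vertices of a
4-connected graph are joined by four independent paths. By~\ref{S3}, each
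$u$--$w$ path has an inner vertex or an edge in~$S(s)$.
\end{proof}

\begin{lemma}\label{oneside}
Let $s,t$ be tetra-separations. Then $|s^+|,|s^-|\ge2$, and $s\le t$ if and only
if $s^+\se t^+$.
\end{lemma}
\begin{proof}
The bounds follow from the degree-condition if $s^0\neq\emptyset$, and from the
matching-condition otherwise. By the two conditions, $s^-$ consists of exactly
those vertices outside $s^+$ that have at most one neighbour in~$s^+$, and
likewise for~$t$. Hence $s^+\se t^+$ implies $t^-\se s^-$.
\end{proof}

The next lemma is the part of the reduction method of \cite[\S5]{KP} that we need.

\begin{lemma}\label{reduce}
Let $s$ be a mixed-separation of order four with $|s^+|,|s^-|\ge2$. Then there is
a tetra-separation $p$ with $p^+\supseteq s^+$ and $p^-\supseteq s^-$. If every
vertex of $s^0$ has at least two neighbours in~$s^-$, we can take $p^+=s^+$.
\end{lemma}
\begin{proof}
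As long as some vertex of $s^0$ has at most one neighbour in one of the sets
$s^+,s^-$, move it into the other. This does not increase the order, so the order
stays four. We end with a mixed-separation $p$ that satisfies the
degree-condition. If two edges of $S(p)$ shared an end, then moving this end
into $p^0$ would give a mixed-separation of order at most three. So $p$ is a
tetra-separation. Under the extra assumption, no vertex is moved into~$s^+$.
\end{proof}

\subsection{Stars, flaps and torsos}
We recall the description of $\cT(G)$ from \cite[\S2.2]{KP}. A set $\sigma\se N$
is a \emph{star} if $a\le-b$ for all distinct $a,b\in\sigma$. It is
\emph{splitting} if every $s\in N$ satisfies $s\le a$ or $-s\le a$ for some
$a\in\sigma$. The nodes of $\cT(G)$ are the splitting stars. We call the sets
$a^+$ with $a\in\sigma$ the \emph{flaps} of~$\sigma$. The \emph{bag} $V_\sigma$
consists of the vertices that lie in no flap.

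For $a\in\sigma$, let $\lambda(a)$ consist of $a^0$ and the ends in $a^+$ of the
edges in~$S(a)$. To form the \emph{torso} of~$\sigma$, take the subgraph of $G$
induced by $V_\sigma$ and all the $\lambda(a)$, turn each $\lambda(a)$ into a
clique, and contract the edges of all the~$S(a)$.

\begin{setting}[Star setting]\label{star}
Let $\sigma$ be a splitting star of $N$ with torso~$\tau$. Let $F$ be the set of
edges of $G$ that join two distinct flaps. Define $\varphi(x):=x$ for
$x\in V_\sigma\cup F$. For every edge $e$ with an end in~$V_\sigma$, fix one such
end and call it~$\varphi(e)$. On the remaining elements, those inside a flap,
$\varphi$ is undefined; we ignore them when taking images. For $a\in\sigma$, let
$\Lambda_a$ be the image under $\varphi$ of the set of edges with exactly one end
in~$a^+$.
\end{setting}

Distinct elements in the separator of a tetra-separation share no vertex.
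Therefore
\begin{equation}\label{inj}
\textit{$\varphi$ is injective on the separator of each tetra-separation, where
defined.}
\end{equation}

\begin{lemma}\label{torso}
Assume Setting~\ref{star}. The flaps are disjoint, and $|\Lambda_a|=4$ for all
$a\in\sigma$. The torso $\tau$ is the graph on $V_\sigma\cup F$ that has the edges
of $G[V_\sigma]$ and a clique on each~$\Lambda_a$.
\end{lemma}
\begin{proof}
Distinct $a,b\in\sigma$ satisfy $b^+\se a^-$. So the flaps are disjoint,
$a^0\se V_\sigma$, and every $a^+$--$b^+$ edge lies in $S(a)\cap S(b)$. By the
matching-condition, each vertex of $\lambda(a)\cap a^+$ is thus incident with
exactly one contracted edge. Hence each component formed by the contracted edges
is either a single edge of~$F$, or a set of edges from one vertex of $V_\sigma$
to flaps. We name the resulting vertex of $\tau$ after that edge or vertex. Then
$\lambda(a)$ becomes $\varphi(S(a))$. This set equals~$\Lambda_a$, and it has
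size four by~\eqref{inj}. Finally, every uncontracted edge of the induced
subgraph that has an end in $a^+$ has both ends in~$\lambda(a)$.
\end{proof}

A tetra-separation $s$ \emph{interlaces} $\sigma$ if every $a\in\sigma$ satisfies
$a<s$ or $a<-s$. In this case $s$ is constant and non-zero on each flap.

\begin{lemma}\label{interlace}
Let $s$ interlace a splitting star~$\sigma$. Then some tetra-separation
crosses~$s$, and every tetra-separation that crosses $s$ interlaces~$\sigma$.
\end{lemma}
\begin{proof}
If $s\in N$, then $\pm s\le a<\pm s$ for some $a\in\sigma$ and some signs. This
is impossible, as $s$ and $-s$ are incomparable. Now let $t$ cross~$s$ and let
$a\in\sigma$. Since $a<\pm s$, neither $t\le a$ nor $-t\le a$. But $a$ is nested
with~$t$, so $a<t$ or $a<-t$.
\end{proof}

\subsection{The outcomes}
A 4-connected graph is \emph{quasi-5-connected} if it has no separation $(A,B)$
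of order four with $|A\sm B|,|B\sm A|\ge2$.

A \emph{cycle-decomposition} of a graph writes it as a union of $n\ge3$
cyclically ordered subgraphs, its \emph{parts}, so that the parts containing any
given vertex are consecutive. Its \emph{adhesion-sets} are the vertex sets of the
intersections of two consecutive parts. The \emph{torso} of a part arises by
turning its two adhesion-sets into cliques.

Let $X$ be a 4-connected graph. It is a \emph{generalised double-wheel} with
\emph{centre}~$Z$ if $|Z|=2$ and $X-Z$ has a cycle-decomposition into $K_2$'s and
triangles whose adhesion-sets have size one. It is a \emph{cycle of
triangle-torsos and 3-connected torsos on at most five vertices} if it has a
cycle-decomposition with such torsos whose adhesion-sets have size two.

Adding some set of edges inside the left side of $K_{4,m}$, the side of size
four, yields a \emph{sprinkled}~$K_{4,m}$. Adding all six yields a
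\emph{thickened}~$K_{4,m}$. Here $m$ may be infinite.

\section{Proof of Theorem~\ref{main} via a strengthening}\label{sec:proof}

The \emph{centre} of two crossing tetra-separations $s,t$ is the vertex set
$s^0\cap t^0$. As in \cite[Theorem~3.1]{KP}, its size determines the outcome.

\begin{theorem}[Technical form of Theorem~\ref{main}]\label{strong}
Let $\sigma$ be a splitting star of $N$ whose torso $\tau$ is not a~$K_4$.
\begin{enumerate}
\item If no tetra-separation interlaces~$\sigma$, then $\tau$ is
quasi-5-connected.
\end{enumerate}
Otherwise two crossing tetra-separations interlace~$\sigma$. The centre $Z$ of any
such pair has size $0$, $2$ or~$4$.
\begin{enumerate}[resume]
\item For $|Z|=0$, the graph $\tau$ is a cycle of triangle-torsos and 3-connected
torsos on at most five vertices.
\item For $|Z|=2$, it is a generalised double-wheel with centre~$Z$.
\item For $|Z|=4$, it is a thickened $K_{4,m}$, or it equals $G$ and is a
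sprinkled $K_{4,m}$ with $m\ge4$. In both cases $Z$ is the left side.
\end{enumerate}
\end{theorem}
\begin{proof}
Key Lemma~\ref{quasi} shows that $\tau$ is 4-connected and gives~(i). The
crossing pair exists by Lemma~\ref{interlace}, and $|Z|\in\{0,2,4\}$ by the
Crossing Lemma~(\ref{crossing}). Key Lemma~\ref{cyclic} gives (ii) and~(iii), and
Key Lemma~\ref{K4m} gives~(iv).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
A $K_4$ is a thickened $K_{4,0}$. Theorem~\ref{strong} covers all other torsos.
\end{proof}

\begin{remark}
We set $K_4$ aside because it is not 4-connected, and so does not fit the
definitions in (i)--(iii). The decomposition of 3-connected graphs in \cite{KP}
is deduced there from this technical form by adding an apex vertex.
\end{remark}

\section{How two tetra-separations cross}\label{sec:cross}

Let $s,t$ be crossing tetra-separations. The \emph{corner} of the pair $(s,t)$ is
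$s^+\cap t^+$. The two \emph{links} at this corner are $L(s,t)$ and $L(t,s)$,
where
\[
L(s,t):=\{\,x\in S(s):t(x)=1\,\}.
\]
Note that $L(-s,t)=L(s,t)$. So the pairs $(\pm s,\pm t)$ have four corners and
four links in total. Part~(i) below is due to Kurkofka and Planken
\cite[Key Lemma~4.1]{KP}. Its proof is the usual submodularity count, shortened
by Lemma~\ref{oneside}.

\begin{keylemma}[Crossing Lemma]\label{crossing}
Let $s,t$ be crossing tetra-separations with centre $Z$ and corner
$P=s^+\cap t^+$.
\begin{enumerate}
\item All four links have the same size~$\ell$, and $S(s)$ is the disjoint union
of $L(s,t)$, $Z$ and $L(s,-t)$. In particular, $|Z|=4-2\ell$ and
$\sum_{x\in S(s)}t(x)=0$.
\item If $P=\emptyset$, then $\ell=2$. Otherwise $\min(s,t)$ is a
mixed-separation with separator $L(s,t)\cup Z\cup L(t,s)$.
\item There is a connected set $C$ of elements, with $s+t>0$ on~$C$, that
includes $L(s,t)\cup L(t,s)$, contains a vertex, and contains an edge at each
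vertex of~$Z$.
\end{enumerate}
\end{keylemma}

Here $\min(s,t)$ is formed on the vertices and then extended to the edges as
usual. We call $C$ a \emph{connector} for $(s,t)$.

\begin{proof}
Let $D(s,t)$ be the set of edges between $P$ and $s^-\cap t^-$, and consider the
disjoint union
\[
\partial(s,t):=L(s,t)\cup L(t,s)\cup Z\cup D(s,t).
\]
We claim that $|\partial(s,t)|\ge4$.

\emph{Case $P\ne\emptyset$.} Then $c:=\min(s,t)$ is a mixed-separation with
$c^+=P$ and $c^-=s^-\cup t^-$. Its separator is included in $\partial(s,t)$, so
Lemma~\ref{menger} applies.

\emph{Case $P=\emptyset$.} Since $s\not\le-t$, Lemma~\ref{oneside} gives a vertex
$u\in s^+\sm t^-$. Then $u\in t^0$, so $u\in L(t,s)$ and $u$ has two neighbours
in~$t^+$. For each such neighbour~$y$, either $s(y)=0$ and $y\in L(s,t)$, or
$s(y)=-1$ and $uy\in L(s,t)$. Hence $|L(s,t)|\ge2$. Symmetrically, a vertex
$v\in L(s,t)$ shows that $|L(t,s)|\ge2$. This proves the claim.

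(i) and (ii). The set $Z\cup D(s,t)$ lies in both separators, and
$D(-s,-t)=D(s,t)$. Applying the claim to $(s,t)$ and $(-s,-t)$ gives
\[
8\le|\partial(s,t)|+|\partial(-s,-t)|\le|S(s)|+|S(t)|=8.
\]
So $|\partial(s,t)|=4$, and each of $S(s),S(t)$ consists of its two links and
$Z\cup D(s,t)$. The same holds with $-t$ in place of~$t$. The disjoint sets
$D(s,t)$ and $D(s,-t)$ are therefore equal, and so they are empty. Now any link in
$S(s)$ and any link in $S(t)$ have total size $4-|Z|$, as do the two links in
either separator. This proves~(i), and (ii) follows from the two cases above.

(iii). If $P\ne\emptyset$, apply Lemma~\ref{menger} to $c$ and a vertex of~$P$.
Follow each of the four paths up to and including its element of~$S(c)$, and let
$C$ consist of all the elements visited, except those of~$Z$. Before $S(c)$ is
reached we have $c=1$ by~\ref{S3}, and hence $s=t=1$ by~\ref{S1}. So $C$ is as
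required by~(ii).

If $P=\emptyset$, then $Z=\emptyset$. Let $C$ consist of the two links, the edges
from $u$ to~$t^+$, and the edges from $v$ to~$s^+$. As $\ell=2$, the vertex $u$ is
connected within $C$ to both elements of $L(s,t)$. One of these is~$v$, which in
turn is connected to both elements of $L(t,s)$.
\end{proof}

\section{How a corner can be crossed}\label{sec:corner}

This section contains the main new step of the proof.

\begin{keylemma}[Corner Lemma]\label{corner}
Let $s,t$ be crossing tetra-separations with centre~$Z$ whose corner
$P=s^+\cap t^+$ has at least two vertices. Then there is a tetra-separation
$p\le s,t$ with $p^+=P$. If a tetra-separation $r$ crosses~$p$, then
$p=\min(s,t)$, the centre of $p$ and $r$ is~$Z$, and after possibly replacing $r$
with $-r$ we have
\[
L(p,r)=L(s,t)\quad\text{and}\quad L(p,-r)=L(t,s).
\]
\end{keylemma}
\begin{proof}
By the Crossing Lemma, $c:=\min(s,t)$ has order four. Each vertex of $c^0$ lies
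in $s^0$ or~$t^0$, so it has two neighbours in $c^-=s^-\cup t^-$. Thus
Lemma~\ref{reduce} yields a tetra-separation $p\le c$ with $p^+=P$. Let $r$
cross~$p$.

\emph{Step 1: $r$ crosses $s$ or~$t$.} This is a variant of the standard `fish
lemma' \cite{ASS}. Suppose that $r$ is nested with both. Neither $s$ nor $t$ lies
below $r$ or~$-r$, as $p$ does not. So we may assume that $r\le s$, and that
$r\le t$ or $-r\le t$. In the first case $r^+\se P$, so $r\le p$ by
Lemma~\ref{oneside}. In the second case $-t\le r\le s$. Both are contradictions.

The assertion is symmetric in $s$ and~$t$, so we may assume that $r$ crosses~$s$.

\emph{Step 2: $p$ and $s$ agree on $S(r)$.} Both cross~$r$, so both sum to zero
over $S(r)$. Since $p\le s$, it follows with~\ref{S1} that
\begin{equation}\label{agree}
p(x)=s(x)\quad\text{for all }x\in S(r).
\end{equation}

\emph{Step 3: the values of $r$ on $S(c)$.} Let $C$ be a connector for $(s,-t)$.
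On $C$ we have $p\le t<s$, so $C$ avoids $S(r)$ by~\eqref{agree}. By~\ref{S3} we
may assume that $r=-1$ on~$C$. Hence $r=-1$ on $L(s,-t)$ and on $L(t,s)$, and
$r\le0$ on $Z$ by~\ref{S2}. But $r$ sums to zero over
$S(s)=L(s,t)\cup Z\cup L(s,-t)$, and these two links have equal size. Therefore
\begin{equation}\label{values}
r=1\text{ on }L(s,t),\qquad r=0\text{ on }Z,\qquad r=-1\text{ on }L(t,s).
\end{equation}

\emph{Step 4: $p=c$.} We first show that no edge $xy$ has $x\in t^+\sm P$ and
$y\in s^+\sm P$. If $s(x)=-1$, then $xy\in S(s)$ and $t(xy)\ge0$, so
$xy\in L(s,t)\se S(c)$ by the Crossing Lemma. This is impossible, as $xy$ has no
end in~$P$. Hence $x\in L(s,t)$, and similarly $y\in L(t,s)$. Now $xy\in S(r)$
by~\eqref{values}, while $p(xy)\le c(xy)=0$ and $s(xy)=1$. This
contradicts~\eqref{agree}.

So a vertex of $L(s,t)$ has all its neighbours from $s^+$ in~$P$, and a vertex of
$L(t,s)$ has all its neighbours from $t^+$ in~$P$. In either case there are at
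least two, so the vertex is not in~$p^-$ by the matching-condition. On
$Z\se S(r)$ we have $p=s=0$ by~\eqref{agree}. Thus $p$ vanishes on~$c^0$, and
$p=c$. The remaining assertions now follow from~\eqref{values}.
\end{proof}

\section{Thickened and sprinkled \texorpdfstring{$K_{4,m}$}{K4m}'s}\label{sec:K4m}

\begin{keylemma}\label{K4m}
Assume Setting~\ref{star}. Let $\sigma$ be interlaced by crossing
tetra-separations $s,t$ whose centre $Z$ has size four. If $\sigma\ne\emptyset$,
then $\tau$ is a thickened $K_{4,m}$. Otherwise $\tau=G$ is a sprinkled $K_{4,m}$
with $m\ge4$. In both cases $Z$ is the left side.
\end{keylemma}
\begin{proof}
We have $S(s)=S(t)=Z$, and all four corners are non-empty by the Crossing Lemma.
So $G-Z$ has at least four components, which we view as vertex sets. By
4-connectivity, each has neighbourhood~$Z$. For distinct components $K,K'$ there
is thus a tetra-separation $s_{KK'}$ with $s_{KK'}^+=K\cup K'$ and separator~$Z$.

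\emph{Every flap lies in one component.} The flap lies in a corner, say in
$s^+\cap t^+$. Suppose that it meets two components $K,K'$, and pick a component
$K''\se s^-$. Then $s_{KK''}$ crosses~$s$, so it interlaces $\sigma$ by
Lemma~\ref{interlace}. But it is not constant on the flap.

\emph{Every component $K$ with $|K|\ge2$ lies in a flap.} For two further
components $K',K''$, the tetra-separations $s_{KK'}$ and $s_{KK''}$ cross with
corner~$K$. The Corner Lemma gives a tetra-separation $p$ with $p^+=K$, and shows
that any $r$ crossing $p$ has separator~$Z$. But such an $r$ is constant and
non-zero on~$K$, and hence nested with $p$ by Lemma~\ref{oneside}. So $p\in N$.
As $\sigma$ is splitting, $p^+$ or $p^-$ lies in a flap. It is not~$p^-$, which
meets several components.

Flaps have at least two vertices, so they are precisely the components with at
least two vertices. Hence $F=\emptyset$ and $\Lambda_a=Z$ for all $a\in\sigma$,
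and Lemma~\ref{torso} completes the proof.
\end{proof}

\section{Double-wheels and cycles of small torsos}\label{sec:rings}

In this section we prove the following:

\begin{keylemma}\label{cyclic}
Assume Setting~\ref{star} with $\tau$ 4-connected. Let $\sigma$ be interlaced by
crossing tetra-separations with centre~$Z$. If $|Z|=2$, then $\tau$ is a
generalised double-wheel with centre~$Z$. If $Z=\emptyset$, then $\tau$ is a cycle
of triangle-torsos and 3-connected torsos on at most five vertices.
\end{keylemma}

We keep these assumptions for the whole section, and write $|Z|=4-2\ell$ with
$\ell\in\{1,2\}$. Note that $Z\se V_\sigma$.

\subsection{Rings}
Rings are like cycle-decompositions, except that the separators are listed
explicitly.

\begin{definition}[Ring]
A \emph{ring} of a graph $X$ is a finite cyclic sequence
$W_1,T_1,\dots,W_n,T_n$ of vertex sets, alternately \emph{bags} $W_i$ and
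\emph{spokes}~$T_i$, with indices modulo~$n$, such that
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} $T_{i-1}\cup T_i\se W_i$ for all~$i$;
\item\label{R2} $X=\bigcup_iX[W_i]$;
\item\label{R3} the terms containing any given vertex are cyclically consecutive.
\end{enumerate}
The vertices of $W_i\sm(T_{i-1}\cup T_i)$ are the \emph{inner} vertices of~$W_i$.
By~\ref{R3}, they lie in no other term. An edge of $X[W_i]$ is \emph{private} to
$W_i$ if no $W_j$ with $j\ne i$ contains both its ends. A ring is \emph{thin} if
all spokes have size $\ell$ and every bag has at most one inner vertex.
\end{definition}

\begin{observation}[Splitting a bag]\label{split}
Let $W_i=W'\cup W''$ with $T_{i-1}\se W'$ and $T_i\se W''$. If no private edge of
$W_i$ joins $W'\sm W''$ to $W''\sm W'$, then replacing $W_i$ with
$W',\,W'\cap W'',\,W''$ yields a ring.\qed
\end{observation}

\subsection{A ring of corners}
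Let $H$ be the incidence graph of $G-Z$. A pair $(s,t)$ of tetra-separations is
\emph{admissible} if both interlace $\sigma$ and they cross with centre~$Z$. For
such a pair, let
\[
W(s,t):=\{\,x\in H:s(x)\ge0,\ t(x)\ge0\,\},\qquad
T(s,t):=\{\,x\in H:s(x)=0,\ t(x)=1\,\}.
\]
An element of $H$ on which $s$ vanishes either lies in $L(s,\pm t)$ or is an edge
with both ends in these links. Such an edge cannot join the two links: it would
lie in $S(t)$, where $s$ vanishes only on~$Z$. Hence $s$ and $t$ have no common
zero in~$H$, and
\begin{equation}\label{spoke}
\textit{$T(s,t)$ consists of $L(s,t)$ and the edges with both ends in $L(s,t)$.}
\end{equation}

A \emph{ring of corners} is a ring of $H$ in which each bag comes with an
admissible pair $(s,t)$, so that the bag is $W(s,t)$ and its spokes are $T(s,t)$
and $T(t,s)$. We call $s^+\cap t^+$ the corner of that bag.

\begin{lemma}\label{cornerring}
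There is a ring of corners in which the corner of every bag is a flap or has at
most one vertex.
\end{lemma}
\begin{proof}
By assumption there is an admissible pair $(s,t)$. We start with
\[
W(s,t),\ T(t,s),\ W(s,-t),\ T(s,-t),\ W(-s,-t),\ T(t,-s),\ W(-s,t),\ T(s,t).
\]
This is a ring of corners: \ref{R2} follows from~\ref{S2}, and every element of
$H$ lies either in one bag only, or in one spoke and its two bags only.

Now let $W(s,t)$ be a bag of any ring of corners, and suppose that its corner $P$
has at least two vertices and is not a flap. Let $p$ be given by the Corner
Lemma. Then $p$ interlaces~$\sigma$. Indeed, for $a\in\sigma$ either
$a^+\subsetneq P$, and then $a<p$ by Lemma~\ref{oneside}; or $a<-s$ or $a<-t$,
and then $a<-p$.

By Lemma~\ref{interlace}, some $r$ crosses $p$ and interlaces~$\sigma$. By the
Corner Lemma and~\eqref{spoke}, the pairs $(p,\pm r)$ are admissible,
$p=\min(s,t)$, and we may assume that
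\[
T(p,r)=T(s,t)\quad\text{and}\quad T(p,-r)=T(t,s).
\]
Moreover, $W(s,t)=\{\,x\in H:p(x)\ge0\,\}$. Here `$\supseteq$' holds by~\ref{S1}.
For `$\se$' we need only consider edges of $W(s,t)$ with an end in
$p^-=s^-\cup t^-$, and these lie in $L(s,t)\cup L(t,s)\se S(p)$. Thus
\[
W(p,r)\cup W(p,-r)=W(s,t)\quad\text{and}\quad W(p,r)\cap W(p,-r)=T(r,p).
\]
By \ref{S2} for~$r$ and Observation~\ref{split}, we can split $W(s,t)$ into
$W(p,r)$ and $W(p,-r)$. The result is a ring of corners.

It remains to see that repeated splitting terminates, even if $G$ is infinite. Let
the \emph{length} of a bag $W$ be the distance in $H[W]$ between its two spokes.
It is finite, since a connector contains a path between the two links, and such a
path uses no vertex of $Z$ and hence no edge at~$Z$. In the split above, $r$
changes from $1$ to $-1$ along a shortest path between the spokes of $W(s,t)$.
By~\ref{S2}, it vanishes at some inner node. The segment up to the first zero and
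the segment from the last zero show that both new bags have smaller length than
$W(s,t)$. So only finitely many splits occur.
\end{proof}

\subsection{Passing to the torso}

\begin{lemma}\label{thinring}
The graph $\tau-Z$ has a thin ring.
\end{lemma}
\begin{proof}
Apply $\varphi$ to every term of the ring from Lemma~\ref{cornerring}. Note that
$\varphi$ maps $V(H)$ onto $V(\tau-Z)$, and that \ref{R1} is preserved. The
preimage of a vertex of $\tau-Z$ is an edge of~$F$, or a vertex with some of its
edges. As this is connected in~$H$, \ref{R3} is preserved too.

For~\ref{R2} we use Lemma~\ref{torso}. Let $uv$ be an edge of $G[V_\sigma]-Z$,
with $\varphi(uv)=u$ say. Some bag contains the adjacent nodes $uv$ and $v$
of~$H$, and its image contains $u$ and~$v$. Next, let $a\in\sigma$, and let
$W(s,t)$ be a bag that meets~$a^+$. Then $s=t=1$ on all of~$a^+$. By~\ref{S2},
the bag contains every edge of $G-Z$ with an end in~$a^+$, so its image includes
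$\Lambda_a\sm Z$.

So we have a ring of $\tau-Z$. Consider a bag $W(s,t)$ with corner~$P$. Its spokes
contain no element inside a flap. By \eqref{spoke} and~\eqref{inj}, the set
$\varphi(T(s,t))=\varphi(L(s,t))$ has size~$\ell$, and likewise for $T(t,s)$.

An element $x$ of the bag outside both spokes has $s(x)=t(x)=1$. So $x$ is a
vertex of~$P$ or, by~\ref{S2}, an edge each of whose ends lies in $P$ or in one of
the two spokes. As $P$ does not meet two flaps, $x\notin F$. Hence $\varphi(x)$,
if defined, lies in $P\cap V_\sigma$ or in the image of one of the two spokes.
Since $|P\cap V_\sigma|\le1$, the ring is thin.
\end{proof}

\subsection{Finest thin rings}
From here on we use only that $\tau$ is 4-connected and that $\tau-Z$ has a thin
ring. In particular, $\tau$ is finite.

\begin{proof}[Proof of Key Lemma~\ref{cyclic}]
Suppose first that $|\tau|\le\ell+4$. If $\ell=1$, then $\tau=K_5$, and the
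triangle $\tau-Z$ decomposes into its three edges. If $\ell=2$ and $\tau=K_5$,
take the triangles $\{i,i+1,i+2\}$ for $i\in\mathbb Z_5$. If $\ell=2$ and
$|\tau|=6$, then the non-edges of $\tau$ form a matching. Extend it to a partition
of $V(\tau)$ into three pairs. The unions of two pairs then give a
cycle-decomposition with three $K_4$-torsos.

So assume that $|\tau|\ge\ell+5$. In a thin ring, an inner vertex of $W_i$ has all
its neighbours in $T_{i-1}\cup T_i\cup Z$. As it has degree at least four,
\begin{equation}\label{inner}
\textit{if $W_i$ has an inner vertex $w$, then $T_{i-1}\cap T_i=\emptyset$ and
$T_{i-1}\cup T_i\se N_\tau(w)$.}
\end{equation}
If $T_{i-1}=T_i$, then $W_i=T_i$ by~\eqref{inner}. In this case $n\ge2$, as
$|\tau|>3$, and we may drop the terms $W_i,T_i$. Hence there is a thin ring with
$T_{i-1}\ne T_i$ for all~$i$. Any such ring has $2\le n\le|\tau|$, since the
non-empty sets $T_i\sm T_{i-1}$ are disjoint by~\ref{R3}. Choose one with $n$
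maximum. We examine its bags.

\emph{Claim 1: if $W_i$ has no inner vertex, then all $u\in T_{i-1}\sm T_i$ and
$v\in T_i\sm T_{i-1}$ are joined by a private edge of~$W_i$.} If $u,v$ are not,
split $W_i$ into $W_i\sm\{v\}$ and $W_i\sm\{u\}$. The new spoke
$T=W_i\sm\{u,v\}$ differs from $T_{i-1}$ and~$T_i$, and has size $\ell$ or
$\ell-1$. The new bags have no inner vertices, so $|T|=\ell-1$ by the maximality
of~$n$. Cutting the new ring open at $T$ gives a path-decomposition of $\tau-Z-T$
of adhesion at most~$\ell$. But $|Z\cup T|=3-\ell$, so this graph is
$(\ell+1)$-connected and must lie in a single bag. Hence
$|\tau|\le(3-\ell)+(2\ell+1)=\ell+4$, a contradiction.

\emph{Claim 2: if $W_i$ has an inner vertex~$w$, then its private edges include a
perfect matching between $T_{i-1}$ and~$T_i$.} Otherwise, as $\ell\le2$, some set
$X\se T_{i-1}\cup T_i$ of size $\ell-1$ meets all private $T_{i-1}$--$T_i$ edges.
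Let $T:=X\cup\{w\}$, and split $W_i$ into $T_{i-1}\cup T$ and $T\cup T_i$.
By~\eqref{inner} the new spoke is~$T$. This contradicts the maximality of~$n$.

By the two claims, every vertex of $T_{i-1}\sm T_i$ is joined to $T_i$ by a
private edge of~$W_i$, so it does not lie in~$W_{i+1}$. Nor does an inner vertex
of~$W_i$. Hence $W_i\cap W_{i+1}=T_i$ for all~$i$. In particular $n\ge3$, as
$T_1\ne T_2$. Thus the graphs $\tau[W_i]$ form a cycle-decomposition of $\tau-Z$
with adhesion-sets~$T_i$.

If $\ell=1$, then each part is a $K_2$ by Claim~1, or a triangle by Claim~2
and~\eqref{inner}. Let $\ell=2$. A part without an inner vertex has a triangle or
a $K_4$ as its torso, by Claim~1. The torso of a part with an inner vertex has
five vertices and contains a spanning 4-wheel, by Claim~2 and~\eqref{inner}, so it
is 3-connected.
\end{proof}

\section{Torsos that are not interlaced}\label{sec:quasi}

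For the last outcome we lift separations from the torso to~$G$, as is done in
\cite[\S2.6]{CK} and \cite[\S10]{KP}.

\begin{keylemma}\label{quasi}
Assume Setting~\ref{star}, and that $\tau$ is not a~$K_4$. Then $\tau$ is
4-connected. If no tetra-separation interlaces~$\sigma$, then $\tau$ is
quasi-5-connected.
\end{keylemma}
\begin{proof}
Let $V(\tau)$ be the disjoint union of $X,S,Y$, where $X$ and $Y$ are non-empty
and $\tau$ has no $X$--$Y$ edge. Define $s$ on $V_\sigma$ to be $1$ on~$X$, $0$
on~$S$, and $-1$ on~$Y$. On a flap~$a^+$, let $s$ be $1$ if $\Lambda_a$ meets~$X$,
and $-1$ otherwise. No clique $\Lambda_a$ meets both $X$ and~$Y$.

We claim that $S(s)\se S$. This is clear for vertices. An $s^+$--$s^-$ edge $e$
lies neither inside $V_\sigma$ nor inside a flap. It does not join a flap $a^+$ to
a vertex of~$V_\sigma$ either, as that vertex would lie in~$\Lambda_a$. So
$e\in F$ joins flaps $a^+\se s^+$ and $b^+\se s^-$. Then
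$e\in\Lambda_a\cap\Lambda_b$, where $\Lambda_a$ avoids $Y$ and $\Lambda_b$
avoids~$X$. Hence $e\in S$.

The set $s^+$ includes $X\cap V_\sigma$, and also both flaps at each edge in
$X\cap F$. So $|s^+|\ge\min(2,|X|)$, and $s^+$ is not included in a flap. The same
holds for $s^-$ and~$Y$. In particular, $s$ is a mixed-separation, and $|S|\ge4$
by Lemma~\ref{menger}. Also $|\tau|\ge5$, since $\tau$ equals $G$ or properly
contains a~$K_4$. Thus $\tau$ is 4-connected.

If $\tau$ is not quasi-5-connected, we can choose $|S|=4$ and $|X|,|Y|\ge2$. Then
Lemma~\ref{reduce} gives a tetra-separation $p$ with $p^+\supseteq s^+$ and
$p^-\supseteq s^-$. Every flap is a proper subset of $p^+$ or of~$p^-$. By
Lemma~\ref{oneside}, $p$ interlaces~$\sigma$.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\appendix
\section{The decomposition-tree of an infinite graph}\label{sec:inf}

The proof above applies to every splitting star of~$N$. That these stars form a
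mixed-tree-decomposition also for infinite $G$ is treated as standard
in~\cite{KP}. We include the argument for completeness.

\begin{lemma}\label{chain}
Let $u,w\in V$. Every chain in $N$ whose members $s$ all satisfy $s(u)=1$ and
$s(w)=-1$ is finite.
\end{lemma}
\begin{proof}
All the separators lie on four fixed independent $u$--$w$ paths. So an infinite
chain has members $a<b<c$ with the same separator~$S$. The non-empty sets $a^+$,
$b^+\sm a^+$, $c^+\sm b^+$ and $c^-$ partition $V\sm S$. Any edge between two of
them lies in~$S$, and hence joins $a^+$ to~$c^-$. Therefore $a-b+c$ is a
mixed-separation with separator~$S$. It inherits the degree-condition from $a^+$
and~$c^-$, so it is a tetra-separation. Its corners with $b$ are the four sets
above, so it crosses $b\in N$, a contradiction.
\end{proof}

Gollin and Kneip~\cite{GK} proved the following. Consider a poset with an
order-reversing involution in which any two elements are nested and no element is
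comparable with its inverse. If it has no chain of order type $\omega+1$, then it
is isomorphic to the naturally ordered set of oriented edges of a tree. By
Lemma~\ref{chain}, this applies to~$N$. The splitting stars are then the sets of
incoming edges at the nodes of the tree.

A vertex $v$ lies in the bag of a node if and only if no edge $s$ with $s(v)=1$
points towards that node. These nodes form an intersection of subtrees, and hence
a subtree. It is non-empty. Otherwise every node has an incoming edge $s$ with
$s(v)=1$, and following such edges backwards yields an infinite descending chain,
contrary to Lemma~\ref{chain}. So the bags form a mixed-tree-decomposition. For
each edge~$s$, the vertices of $s^+$ lie only in bags behind it, those of $s^-$
only in bags ahead of it, and those of $s^0$ in the bags at both its ends. Thus
the decomposition induces exactly the mixed-separations in~$N$.

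\end{document}
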